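\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}[section]

\newcommand{\ulc}{\textsc{Node Unique Label Cover}\xspace}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\title{Solving Node Unique Label Cover using ordinary minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitnis, Cygan, Hajiaghayi, Pilipczuk and Pilipczuk proved that \ulc, with $k$ deletions and an
alphabet of size $s$, is solvable deterministically in $2^{O(k^2\log s)}n^4\log n$ time.
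We give a short proof of this theorem, with the better bound $s^{O(k)}n(n+m)$.
It rests on two facts about the number of labels that a partial labeling forces on unlabeled vertices:
\begin{itemize}
\item the minimum of this number over all extensions of a given labeling is the size of a minimum vertex cut;
\item an extension attaining the minimum can be adopted without losing optimality.
\end{itemize}
The only external tool is the Ford--Fulkerson algorithm. Recursive understanding, color coding,
linear programming, $k$-submodularity and half-integral path packings are not needed.
\end{abstract}

\section{Introduction}

A \emph{unique game}~\cite{khot} is a system of binary constraints in which the label of either
variable of a constraint determines the label of the other. Propagating labels decides in polynomial
time whether such a system is satisfiable. Making it satisfiable by discarding few variables is
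NP-hard, since for two labels this already includes \textsc{Odd Cycle Transversal}.

\defproblem{\ulc}{A graph $G$ with $n$ vertices and $m$ edges, a set $\Sigma$ of $s$ labels, a budget $k$,
and mutually inverse permutations $\psi_{uv,u},\psi_{uv,v}$ of $\Sigma$ for every edge $uv$.}{Can one
delete at most $k$ vertices and give each remaining vertex $v$ a label $\Psi(v)\in\Sigma$ so that
$\Psi(v)=\psi_{uv,u}(\Psi(u))$ on every remaining edge $uv$?}

Chitnis et al.~\cite{cchpp} were the first to show that this problem is \emph{fixed-parameter tractable}
in $k+s$, that is, solvable in time $g(k,s)n^{O(1)}$ for a computable function $g$. Their deterministic
$2^{O(k^2\log s)}n^4\log n$-time algorithm is the main application of their method of randomized
contractions. Later algorithms are faster, but each needs substantial machinery of its own.
In this paper we derive the theorem from two short counting arguments and a search tree.

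\subsection{Our techniques}

A partial labeling $f$ forces labels on the unlabeled neighbors of its domain, possibly several on the
same vertex. We count the forced \emph{labels}, rather than the vertices that receive them, and let
$\lambda(f)$ be the smallest count among all extensions of $f$. This number is computed by one minimum cut.
A new label that leaves $\lambda$ unchanged turns out to be safe. If a vertex has no such label, we branch:
either the vertex is deleted, or it is labeled and $\lambda$ grows.

One deletion can dispose of $s$ forced labels, so $\lambda$ is a rather weak bound, and the algorithm may
branch about $sk$ times in a row. This does no harm. At most $k$ of these branchings end in a deletion,
and at most $k+1$ of the others offer a choice of label. Hence there are only about
$\binom{sk+k}{k}s^{k+1}=s^{O(k)}$ outcomes.

\subsection{Our results}

We assume that the input has $k\ge1$ and $s\ge2$, as propagation solves the other cases.

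\begin{theorem}\label{thm:main}
\ulc can be solved deterministically in $s^{O(k)}n(n+m)$ time, and in particular in
$2^{O(k^2\log s)}n^4\log n$ time.
\end{theorem}

The proof in~\cite{cchpp} also allows lists of labels and partial permutations. So does ours; we check this,
and treat edge deletion, in Section~\ref{sec:ext}.

\subsection{Discussion of related work}

\paragraph{Randomized contractions}
The algorithm of~\cite{cchpp} solves a more general problem with border terminals. It recurses on two kinds
of separations, found by derandomized color coding, and handles highly connected graphs with more color
coding, a majority argument and further branching. We use none of these components.

\paragraph{Half-integral relaxations}
Iwata, Wahlstr\"om and Yoshida~\cite{iwy} obtain running time $s^{2k}n^{O(1)}$. They construct a
$k$-submodular relaxation, prove it persistent, and solve it by linear programming, building on the work of
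Thapper and \v{Z}ivn\'y~\cite{tz}. Iwata, Yamaguchi and Yoshida~\cite{iyy} reach $O(s^{2k}km)$ time by
developing an augmenting algorithm for half-integral path packings. This is faster than
Theorem~\ref{thm:main}; our contribution is the proof, not the bound.

We borrow two ideas from this line of work. The first is the scheme of fixing labels that do not raise a lower
bound and branching otherwise, which appears in~\cite{iwy} and earlier, for \textsc{Multiway Cut},
in~\cite{cll,cppw}. The second comes from the flow algorithm of~\cite{iwy} for \emph{edge} deletion, where a
cut is normalized by dropping the variables that have several labels on its source side.
Lemma~\ref{lem:cut} is a counterpart for vertex cuts. As noted in~\cite{iyy}, the flow method of~\cite{iwy} does
not carry over to the half-integral relaxation of vertex deletion. We avoid this obstacle by using the
cruder quantity $\lambda$ in place of that relaxation.

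\paragraph{Separators in the label-extended graph}
The closest work is that of Lokshtanov, Ramanujan and Saurabh~\cite{lrs}, who also use minimum vertex
separators in the graph of vertex--label pairs. Lemma~\ref{lem:persist} is a variant of their Persistence Lemma.
Their lemma covers the minimum separators that, together with their source side, contain at most one label of
each vertex, and such a separator need not exist. We let the separator contain several labels of a vertex.
A suitable minimum separator then always exists, so there is no other case to analyze.
The running time in~\cite{lrs} is $2^{O(ks\log s)}(n+m)$, which does not give the bound of~\cite{cchpp}
when $s$ is much larger than $k$.

\paragraph{Limitations}
Our argument is specific to label propagation and to unit deletion costs. It does not reprove the results
of~\cite{cchpp} on other cut problems or on weighted variants.

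\subsection{Organization of the paper}

Section~\ref{sec:ill} gives a small example and Section~\ref{sec:prelim} fixes notation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg}, and Section~\ref{sec:ext} contains the extensions.

\section{Illustration}\label{sec:ill}

Let $G$ be a long cycle, and let $f$ give one vertex a label that comes back changed when propagated around
the cycle. This label forces two others, one on each side. As we extend $f$ along the cycle, the two forced labels
move on until they land on the last unlabeled vertex, where they differ. Thus $\lambda=2$ all the way, and
the algorithm makes these extensions without branching. The last vertex cannot be labeled and is deleted.
Nothing has been lost: every solution extending $f$ deletes some vertex of the cycle, and that deletion can be
traded for ours. Lemma~\ref{lem:persist} performs this trade in an arbitrary graph.

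\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The graph $G$ is simple and undirected. A \emph{pair} is an element $(v,a)$ of $V(G)\times\Sigma$; it lies
\emph{over} $v$. Distinct pairs over the same vertex are \emph{rivals}. For every edge $uv$ and label $a$, the pair
$(u,a)$ \emph{forces} the pair $(v,\psi_{uv,u}(a))$. Let $H$ be the digraph on all pairs with an arc from $x$
to $y$ whenever $x$ forces $y$; its size is $O(s(n+m))$. For a set $R$ of pairs, $N(R)$ is the set of pairs
outside $R$ that are forced by a pair of $R$, and $N[R]=R\cup N(R)$. Note that $R\subseteq R'$ implies
$N[R]\subseteq N[R']$. By $\dom(R)$ we denote the set of vertices over which $R$ has a pair.

\subsection{Labelings}

A \emph{labeling} is a function from a subset of $V(G)$ to $\Sigma$ that satisfies the constraint of every edge
with both ends in this subset. We regard it as a set of pairs, so that subsets of labelings are labelings.
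The problem asks for a labeling that leaves at most $k$ vertices unlabeled. We use two properties.
\begin{itemize}
\item[(P1)] A set $f$ of pairs is a labeling if and only if no pair of $f$ has a rival in $N[f]$.
In particular, if $f$ is a labeling, then every pair of $N[f]$ over a vertex of $\dom(f)$ belongs to $f$.
\item[(P2)] If a pair $x$ of a labeling forces $y$, then every rival of $y$ forces a rival of $x$.
\end{itemize}
The first restates the definition. The second holds because $\psi_{uv,u}$ and $\psi_{uv,v}$ are
mutually inverse permutations.

\subsection{Minimum cuts}

Let $S,T$ be sets of pairs with $N[S]\cap T=\emptyset$. An \emph{$(S,T)$-side} is a set $R\supseteq S$ with
$N[R]\cap T=\emptyset$. Minimizing $|N(R)|$ over such sets is the usual problem of separating $S$ from $T$ in $H$
by the fewest vertices outside $S\cup T$. Running at most $\ell+1$ augmentations gives the following.

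\begin{lemma}[Ford and Fulkerson~\cite{ff}]\label{lem:ff}
Given an integer $\ell\ge0$, in $O((\ell+1)(|V(H)|+|E(H)|))$ time one can compute the minimum of $|N(R)|$ over all
$(S,T)$-sides $R$, or find that it exceeds $\ell$.
\end{lemma}

\section{The algorithm for \ulc}\label{sec:alg}

\begin{definition}
For a labeling $f$ of $G$, let
\[
\lambda(f)=\lambda_G(f)=\min\{\,|N(h)| : h\supseteq f \text{ is a labeling of } G\,\}.
\]
\end{definition}

Clearly, $\lambda$ cannot decrease when $f$ is extended.

\subsection{Computing the bound}

We first show that $\lambda$ can be computed by Lemma~\ref{lem:ff}.

\begin{lemma}\label{lem:cut}
Let $f$ be a labeling and let $T$ be the set of all rivals of its pairs. Then $\lambda(f)$ is the minimum of
$|N(R)|$ over all $(f,T)$-sides $R$.
\end{lemma}
\begin{proof}
By (P1), every labeling containing $f$ is an $(f,T)$-side. Conversely, given an $(f,T)$-side $R$, put
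\[
h=\{x\in R : x \text{ has no rival in } N[R]\}.
\]
Then $f\subseteq h$ and $N[h]\subseteq N[R]$, so $h$ is a labeling by (P1). Moreover,
\begin{equation}\label{eq:star}
\text{no pair of $N(h)$ has a rival in $R$.}
\end{equation}
Indeed, if $x\in h$ forced a pair with a rival in $R$, then by (P2) $x$ would have a rival in $N[R]$.

It suffices to show that over each vertex $v$ the set $N(h)$ has at most as many pairs as $N(R)$.
This is clear unless some $y\in N(h)$ over $v$ is missing from $N(R)$. In that case $y\in R\setminus h$.
Since $y\in R$, no rival of $y$ lies in $N(h)$, by~\eqref{eq:star}. Since $y\notin h$, it has a rival in $N[R]$,
and by~\eqref{eq:star} this rival lies in $N(R)$. So over $v$ there is exactly one pair of $N(h)$ and at least
one pair of $N(R)$.
\end{proof}

\subsection{Persistence}

Next we show that an extension attaining $\lambda(f)$ is safe.

\begin{lemma}\label{lem:persist}
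Let $f\subseteq h$ be labelings with $|N(h)|=\lambda(f)$. For every labeling $\Psi\supseteq f$ there is a labeling
$\Psi'\supseteq h$ with $|\Psi'|\ge|\Psi|$.
\end{lemma}
\begin{proof}
Put
\[
g=h\cap\Psi,\qquad A=N(g)\setminus N(h),\qquad B=N(h)\setminus N(g).
\]
As $g$ is a labeling containing $f$, we have $|N(g)|\ge|N(h)|$, that is, $|A|\ge|B|$.
Let $\Psi_0$ be the restriction of $\Psi$ to the vertices outside $\dom(h)\cup\dom(B)$, and let
$\Psi'=h\cup\Psi_0$.

To see that $\Psi'$ is a labeling, we need only check the edges $uv$ with $u\in\dom(h)$ and $v\in\dom(\Psi_0)$.
Let $y$ be the pair over $v$ forced by $(u,h(u))$. Then $y\in N(h)\setminus B\subseteq N(g)\subseteq N[\Psi]$.
By (P1) we get $y\in\Psi$, so the constraint of $uv$ is satisfied.

It remains to compare sizes. In passing from $\Psi$ to $\Psi'$, only vertices of $\dom(B)$ can become unlabeled, so
we lose at most $|B|$ vertices. On the other hand, $N(g)\subseteq N[h]$ gives
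$A\subseteq h\setminus g=h\setminus\Psi$. Thus $\dom(A)$ consists of $|A|$ vertices labeled by $\Psi'$.
None of them is labeled by $\Psi$, by (P1) and $A\subseteq N[\Psi]\setminus\Psi$.
Hence $|\Psi'|\ge|\Psi|-|B|+|A|\ge|\Psi|$.
\end{proof}

\subsection{Bounded search tree algorithm}

A recursive call receives the current graph $G$, a labeling $f$ of $G$ and a budget $b$. It decides whether
there is a \emph{solution}, meaning a labeling $\Psi\supseteq f$ that leaves at most $b$ vertices of $G$ unlabeled.
The initial call is $(G,\emptyset,k)$. There are three steps, each followed by its justification.

\begin{step}\label{step:stop}
If $\lambda(f)>sb$ (in particular, if $b<0$), answer NO. Otherwise, if $\dom(f)=V(G)$, answer YES.
\end{step}

If $\Psi$ is a solution, then by (P1) all pairs of $N(\Psi)$ lie over its unlabeled vertices.
Hence $\lambda(f)\le|N(\Psi)|\le sb$, and the step is correct.

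\begin{step}\label{step:extend}
Choose a vertex $v\notin\dom(f)$, with a neighbor in $\dom(f)$ if possible. Let $F$ be the set of all labelings
of the form $f\cup\{(v,a)\}$. If some $f'\in F$ has $\lambda(f')=\lambda(f)$, choose one and return the answer
for $(G,f',b)$.
\end{step}

Here some labeling $h\supseteq f'$ has $|N(h)|=\lambda(f')=\lambda(f)$. By Lemma~\ref{lem:persist}, if there is a
solution, then there is one containing $h$, and therefore $f'$. The converse is trivial.

\begin{step}\label{step:branch}
Otherwise call $(G-v,f,b-1)$, which is a \emph{deletion}, and call $(G,f',b)$ for every $f'\in F$, which is
a \emph{guess}. Answer YES if and only if one of these calls does.
\end{step}

This branching is exhaustive, since a solution either leaves $v$ unlabeled or contains a member of $F$.
Every recursive call has one unlabeled vertex fewer than its parent. So the recursion has depth at most $n$,
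and the algorithm is correct. To bound its running time, say that a call is \emph{live} if it has $\lambda(f)\le sb$.

\begin{lemma}\label{lem:count}
There are at most $(n+1)\binom{sk+k}{k}s^{k+1}$ live calls.
\end{lemma}
\begin{proof}
Consider the path in the recursion tree from the root to a live call. It contains at most $k$ deletions, as the
final budget is nonnegative.

The path contains at most $sk$ guesses. Indeed, the quantity $sb-\lambda_G(f)$ starts at $sk$ and ends nonnegative.
It is unchanged by Step~\ref{step:extend}, and it drops at every guess because Step~\ref{step:extend} did not apply.
A deletion does not increase it: putting $v$ back adds at most $s$ pairs to $N(h)$ for any labeling $h$ of $G-v$,
so $\lambda_G(f)\le\lambda_{G-v}(f)+s$.

Call a guess \emph{free} if $v$ has no neighbor in $\dom(f)$. For any other guess the label of $v$ is determined by
such a neighbor, so $|F|=1$. Just before a free guess no edge leaves $\dom(f)$, by the choice of $v$, and
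so $\lambda=0$. Just after it $\lambda>0$. Only a deletion can decrease $\lambda$, so there is a deletion between
any two free guesses. Thus the path contains at most $k+1$ free guesses.

The path is determined by its length, the order of deletions and guesses on it, and the labels chosen at its
free guesses. The order is a prefix of a word with exactly $k$ letters ``deletion'' and $sk$ letters ``guess'',
and the labels form a prefix of a word in $\Sigma^{k+1}$. Counting the choices of the length and of these two
words gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only live calls have children, at most $s+1$ each. Since $\binom{sk+k}{k}\le(e(s+1))^k$, Lemma~\ref{lem:count}
shows that there are $s^{O(k)}n$ calls in total. A call evaluates $\lambda$ at most $s+1$ times, and needs the exact
value only if it is at most $sk$. By Lemmas~\ref{lem:ff} and~\ref{lem:cut}, a call therefore takes
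$O(ks^3(n+m))$ time.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Lists and partial permutations.}
Suppose that each vertex $v$ may only take labels from a list $\phi_v\subseteq\Sigma$, and that $\psi_{uv,u}$ and
$\psi_{uv,v}$ are mutually inverse partial injections. Add a new label $\bot$ that is in no list, and call
$(v,a)$ \emph{allowed} if $a\in\phi_v$. Labelings now consist of allowed pairs. For each edge $uv$, an allowed
pair $(u,a)$ forces $(v,\psi_{uv,u}(a))$, where an undefined value is read as $\bot$. A pair that is not allowed
forces all its rivals and all pairs over the neighbors of its vertex.

As before, an allowed pair forces exactly one pair over each neighbor, and two allowed pairs satisfy the constraint
of an edge exactly when one forces the other. Any other pair forces its own rivals, so (P1) holds.
For (P2), let an allowed pair $x$ over $u$ force $y$, and let $y'$ be a rival of $y$. If $y'$ is not allowed,
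it forces every pair over $u$. If it is allowed, it forces one pair over $u$, and this is not $x$, since otherwise
$x$ would force $y'$. Section~\ref{sec:alg} uses nothing else about the constraints. It applies with $s+1$ labels
and with $H$ of size $O(s^2(n+m))$, so the running time remains $s^{O(k)}n(n+m)$.

\paragraph{Edge deletion.}
If $k$ edges rather than vertices may be deleted, we use the reduction from~\cite{cchpp}. Replace every vertex by
a clique of $k+1$ copies with identity constraints. Replace every edge $e=uv$ by a vertex $w_e$, joined to all copies
of $u$ by the identity and to all copies of $v$ by $\psi_{uv,u}$. Deleting $w_e$ simulates deleting $e$.
Conversely, after at most $k$ vertex deletions every clique has survivors, they share one label, and these labels
satisfy every edge $e$ whose $w_e$ survives. The new graph has size $O(k^2(n+m))$, so Theorem~\ref{thm:main}
solves the edge version in $s^{O(k)}(n+m)^2\le s^{O(k)}n^4$ time.

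\end{document}
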